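# Saturation of the mass exponents of floaters on a Navier–Stokes flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the scaling exponents $\xi_n$ of the coarse-grained mass of tracers floating on a three-dimensional Navier–Stokes flow saturate at a finite order $n_c$. The flow is driven by bounded random kicks and is not truncated. It is required to stay regular, which is automatic for weak kicks and, with hyperviscosity, for kicks of any size. At every order $n>0$ the exponents are determined by the Cramér function of the stretching rates. Although the flow is correlated in time, the saturated value obeys the parameter-free law $\xi_\infty=\max(n_c,2n_c-1)$, and the correlation dimension selects the branch. Every positive value of $\xi_\infty$ occurs. To exponential accuracy, $r^{-\xi_\infty}$ is the length of record needed to see the saturation by box counting at scale $r$.

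---

Particles floating on an incompressible fluid feel only the horizontal velocity at its surface. This velocity has sources and sinks, and the particles gather on a moving fractal set [1,2]. In a stationary random flow their distribution is a random probability measure $\rho_*$. Its intermittency is described by the moments of the mass $m_r$ in a ball $B_r$ centered on a tracer:

$$
\langle m_r^n\rangle=\mathbb E\,M_n(r,\rho_*),\qquad M_n(r,\rho)=\int\rho(B_r(x))^n\rho(dx),\qquad \xi_n=\lim_{r\to0}\frac{\ln\langle m_r^n\rangle}{\ln r}. \tag{1}
$$

Here $\mathbb E$ is the average over the velocity, and $\xi_1$ is the correlation dimension $D_2$.

Bec, Gawędzki and Horvai [3] related $\xi_n$ to the large deviations of the stretching rates by a scaling argument. For the white-in-time Kraichnan flow their relation predicts that $\xi_n$ is constant above a critical order. Boffetta, Davoudi and De Lillo [4] applied it to a simulated free-slip surface of a Navier–Stokes flow and found $n_c\simeq\xi_\infty\simeq0.86$. Their direct box counting agreed at low orders but departed from the plateau at high orders. Fouxon, Ainsaar and Kalda [5] later derived general constraints on the stretching statistics of time-correlated flows.

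The closest rigorous results that we know of concern the information dimension for independent random maps [6], the two-point motion of stochastic flows [7], and self-affine measures, for which Falconer [8] obtained formulas of the same type. For randomly forced fluids, Lagrangian chaos [9] and large deviations [10] have been proved for tracers in the incompressible bulk, where there is no clustering.

Here we prove the saturation observed in [4] for the surface of a kicked Navier–Stokes flow, together with the relation of [3] at all positive orders. We then locate the critical order exactly, and find how long a single realization must be observed before it shows the plateau.

Let $W_t$ be the Jacobian matrix of the surface flow along a trajectory. Write its singular values as $s_1=e^{t\sigma_1}\ge s_2=e^{t\sigma_2}$. The Cramér function $H$ is the rate function in $P(\sigma_1,\sigma_2;t)\sim e^{-tH(\sigma)}$, and it vanishes at the Lyapunov exponents $(\lambda_1,\lambda_2)$. The prediction of [3] can be expressed through

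$$
\zeta_n=\inf_{\sigma_2<0}\frac{H(\sigma)+n(\sigma_1-\sigma_2)}{|\sigma_2|},\qquad \xi_\infty=\inf_{\sigma_1<0}\frac{H(\sigma)}{|\sigma_1|}. \tag{2}
$$

The first quantity accounts for filaments of width $r$, and the second for the collapse of a finite mass into a ball of radius $r$.

The fluid fills the layer $\mathbb T^2\times[0,h]$, with $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, and is free-slip on both faces. Equivalently, it is $2h$-periodic in $z$, with even horizontal and odd vertical velocity. Let $\mathcal H$ be the Sobolev space $H^4$ of such fields with zero divergence and zero mean. The velocity obeys

$$
\partial_tu+u\cdot\nabla u+\nabla P+\nu(-\Delta)^\alpha u=\sum_{k\in\mathbb Z}\eta_k\,\delta(t-k),\qquad \alpha\ge1. \tag{3}
$$

The case $\alpha=1$ is the Navier–Stokes equation. The period of the kicks is arbitrary and serves as the unit of time.

As in [11], the kicks are independent and identically distributed. Their law is $\chi\,d\gamma$, with the following properties:

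- $\gamma$ is a centered Gaussian measure under which the Stokes modes are independent. Their variances are positive and decay faster than any power, but more slowly than any exponential, of the wave number $|\mathbf k|$. An example is $e^{-\sqrt{|\mathbf k|}}$.
- $\chi$ lies between two positive constants on the ball $\|\eta\|_{\mathcal H}<R$ and vanishes outside it.

No homogeneity or isotropy is imposed. Our only hypothesis is

**(R)** *Solutions started from rest, with arbitrary kicks of norm less than $R$, are global and uniformly bounded in $\mathcal H$.*

For $\alpha=1$ this holds when $R$ is small, because small solutions decay exponentially in $\mathcal H$. For $\nu\ge1$ it suffices that $R\le R_0\nu$, with $R_0$ depending only on $h$. For $\alpha>5/4$ it holds for every $R$ and $\nu$, by the energy inequality and the subcritical regularity theory [12].

Tracers move on $z=0$. We show below that the pair formed by the velocity and one tracer has a unique stationary law on the states reachable from rest. The measure $\rho_*(t)$ is the conditional law of this stationary tracer given the velocity history. It depends only on the past and is transported by the flow.

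**Theorem 1.** *Assume (R). The stretching rates satisfy a large deviation principle with a convex rate function $H$, uniformly in the initial state. The number $\xi_\infty$ is finite, and it is positive if and only if $\lambda_1>0$. For every $n>0$ the limit in (1) exists, and*
$$\xi_n=\min(\zeta_n,\xi_\infty).$$

**Theorem 2.** *Assume (R) and $\lambda_1>0$. Then $\xi_n<\xi_\infty$ for $n<n_c$ and $\xi_n=\xi_\infty$ for $n\ge n_c$, where*

$$
n_c=\min\Big(\xi_\infty,\frac{1+\xi_\infty}{2}\Big),\qquad\text{that is,}\qquad \xi_\infty=\max(n_c,\,2n_c-1). \tag{4}
$$

*If $D_2\le1$, then $n_c=\xi_\infty=D_2$. If $D_2>1$, then $2-1/n_c\le D_2<\xi_\infty=2n_c-1$. The spectrum has a corner at $n_c$ if and only if $D_2<1$.*

*Moreover, every number in $(0,\infty)$ is the value of $\xi_\infty$ for some flow (3) with $\alpha=1$ that satisfies (R).*

In [3,4] the relation $\xi_\infty=2n_c-1$ comes from the quadratic Cramér function of the Kraichnan model. Theorem 2 shows that it requires neither Gaussian statistics nor a short correlation time.

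We begin with some consequences of (R). Let $S_t$ be the unforced evolution, $S=S_1$, and $\mathcal A$ the open set of states reachable from rest just after a kick. At integer times, $u_{t+1}=Su_t+\eta_{t+1}$. The solution on $[0,1]$ depends smoothly on $u\in\mathcal A$, and the usual energy estimates give $\|S_tu\|_{H^m}\le C_m\|u\|_{H^m}$ there for $m\ge4$. By Gevrey regularity [13], the Fourier coefficients of $Su$ are bounded by $Ce^{-c|\mathbf k|}$, uniformly on $\mathcal A$.

This decay beats the inverse variances of $\gamma$, so the exponent in the Cameron–Martin formula for a shift by $Su$ is bounded on $\mathcal A$. The chain $u_t$ therefore has a transition density with respect to $\gamma$ (compare [14]), with

$$
C^{-1}\le p(u,u')\le C\quad\text{if }\|u'-Su\|_{\mathcal H}<R,\qquad p(u,u')=0\quad\text{otherwise}. \tag{5}
$$

Fix a ball $\mathcal O$ around $0$ so small that $p\ge C^{-1}$ on $\mathcal O\times\mathcal O$. The energy inequality, interpolated with the bound on $Su$, shows that a fixed number of small kicks brings every state into $\mathcal O$. This has probability bounded below.

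Let $f_u$ be the surface map generated by $S_tu$, $0\le t\le1$. The maps $f_u^{\pm1}$ are uniformly bounded in $C^2$. Their $C^\kappa$ norms are bounded by a polynomial in $\|u\|_{H^{\kappa+2}}$, which has all moments under $\gamma$.

Let $\mathcal M$ be either the space $\mathbb T^2\times S^1$ of positions and tangent directions, or the space of $N$ distinct points of $\mathbb T^2$. The maps $f_u$ act on $\mathcal M$, and we set $y_{t+1}=f_{u_t}y_t$. Lebesgue measure is written $|\cdot|$ or Leb.

**Lemma 1.** *(a) For compact sets $\mathcal K\subset\mathcal A$ and $\mathcal M_0\subset\mathcal M$, there is $C$ such that $\gamma\{u\in\mathcal K:f_uy\in E\}\le C|E|$ for all $y\in\mathcal M_0$ and Borel sets $E$.*

*(b) For $\mathcal M=\mathbb T^2\times S^1$, there are $t_0$ and $c>0$ such that, from every initial state, the law of $(u_{t_0},y_{t_0})$ dominates $c\,\gamma|_{\mathcal O}\otimes\mathrm{Leb}$.*

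*Proof.* We first show that the derivative of $u\mapsto f_uy$ is onto at every point. The idea is to use perturbations of high vertical wave number, which move the surface and die out before they interact with the flow. For a trigonometric polynomial field $Y$ on $\mathbb T^2$ and $\ell\in(\pi/h)\mathbb N$, put

$$
w_\ell=\big(Y\cos\ell z,\;-\ell^{-1}(\operatorname{div}Y)\sin\ell z\big)\in\mathcal H. \tag{6}
$$

Let $w$ solve the equation linearized around $S_tu$, with $w(0)=\nu\ell^{2\alpha}w_\ell$. Let $w^0$ solve the Stokes equation with the same datum. Each surface Fourier mode of $w^0$ decays at a rate asymptotic to $\nu\ell^{2\alpha}$. Hence the surface trace of $w^0(t)\,dt$ tends to $Y$ times a unit point mass at $t=0$ as $\ell\to\infty$.

To estimate $w-w^0$, use the norm $|w|_*=\sum_{\mathbf k}(1+|\mathbf k_\parallel|)|\hat w(\mathbf k)|$, where $\mathbf k_\parallel$ is the horizontal wave vector. It is an algebra norm and controls the $C^1$ norm of the trace. Also $\int_0^1|w^0|_*dt=O(1)$. Let $w^1$ be the Stokes response to the source $-\operatorname{div}G$, where $G=S_tu\otimes w^0+w^0\otimes S_tu$. Then

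$$
\int_0^1|w^1|_*\,dt\le C\int_0^1\sum_{\mathbf k\ne0}(1+|\mathbf k_\parallel|)\,|\mathbf k|^{1-2\alpha}|\hat G(t,\mathbf k)|\,dt .
$$

The modes of $S_tu$ below $\ell/2$ produce only wave numbers above $\ell/2$, and contribute $O(1/\ell)$. The other modes contribute $o(1)$, because $S_tu$ is bounded in $H^4$. Duhamel's formula gives

$$
|w-w^0|_*(t)\le|w^1|_*(t)+C\int_0^t(t-t')^{-1/2}|w-w^0|_*(t')\,dt',
$$

so Gronwall's lemma yields $\int_0^1|w-w^0|_*dt\to0$.

The variation of $f_uy$ therefore converges to $Df_u(y)\hat Y(y)$, where $\hat Y$ is the field induced by $Y$ on $\mathcal M$. These vectors span the tangent space, which proves surjectivity.

Now choose $\dim\mathcal M$ Stokes coordinates for which the partial derivative is invertible. Apply the inverse function theorem in these coordinates, with $y$ and the other coordinates as parameters. Since $\gamma$ is a product measure of full support, we obtain an arbitrarily small neighborhood $\mathcal U$ of $u$ and a neighborhood $\mathcal M_1$ of $f_uy$ such that

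$$
C^{-1}|E\cap\mathcal M_1|\le\gamma\{u'\in\mathcal U:f_{u'}y'\in E\}\le C|E|
$$

for all $y'$ near $y$. A finite covering gives (a).

At $u=0$ the map $f_u$ is the identity. By compactness there are $c,\varrho>0$ with $\gamma\{u\in\mathcal O:f_uy\in E\}\ge c|E\cap B_\varrho(y)|$ for every $y\in\mathbb T^2\times S^1$. Bring the velocity into $\mathcal O$ and iterate this bound while it stays there. Since $\mathbb T^2\times S^1$ is compact and connected, (b) follows. ∎

Part (b) is Doeblin's condition. It gives the unique stationary law, and convergence to it in total variation.

We turn to the stretching rates. For a unit vector $e$, define

$$
L(a,b)=\lim_{t\to\infty}\frac1t\ln\mathbb E\big[|W_te|^{b-a}(\det W_t)^{-b}\big],\qquad
\Lambda(a,b)=\lim_{t\to\infty}\frac1t\ln\mathbb E\big[s_1^{-a}s_2^{-b}\big].
$$

The first is the two-parameter exponent of [5], and the reflection symmetry below is implicit in eq. (32) of that paper. The use of a twisted operator goes back to work such as [7].

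**Lemma 2.** *Both limits exist, uniformly in the initial state. The function $L$ is real analytic, and $L(a,b)=L(b+1,a-1)$. The function $\Lambda$ is $C^1$, and*

$$
\Lambda(a,b)=\begin{cases}L(a,b),&a-b\le1,\\[2pt] L\big(\tfrac{a+b+1}2,\tfrac{a+b-1}2\big),&a-b\ge1.\end{cases} \tag{7}
$$

*The large deviation principle holds uniformly, and*

$$
\Lambda(a,b)=-\min_\sigma\,[H(\sigma)+a\sigma_1+b\sigma_2], \tag{8}
$$

*with unique minimizer $\sigma=-\nabla\Lambda(a,b)$.*

*Proof.* On bounded measurable functions of $(u,y)$, with $y=(x,e)$, let

$$
\mathcal Tg(u,y)=|Df_u(x)e|^{b-a}(\det Df_u(x))^{-b}\;\mathbb E_{u,y}\,g(u_1,y_1).
$$

The weight is bounded above and below. In $\mathcal T^2$, restrict the intermediate velocity to a compact set $\mathcal K\subset\mathcal A$. By (5), this changes the operator by at most $C\gamma(\mathcal A\setminus\mathcal K)$ in norm. By Lemma 1(a), the restricted operator has a bounded kernel with respect to $\gamma\otimes\mathrm{Leb}$. Its square is compact, since it factors through a Hilbert–Schmidt operator. Hence $\mathcal T^4$ is compact, and $\mathcal T^2$ annihilates functions that vanish almost everywhere.

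The spectral radius $e^L$ is positive. The Krein–Rutman theorem gives a corresponding eigenfunction $\phi\ge0$, which must be positive on a set of positive measure.

Every state in $\mathcal A$ is reached from rest by finitely many kicks. By continuity of $S$ and (5), the velocity started from $\gamma|_{\mathcal O}$ reaches any subset of $\mathcal A$ of positive measure with positive probability. Given the velocities, $y_t$ has a positive density if $y_0$ has one. Thus $\phi$ has positive integral over $\mathcal O\times\mathcal M$, and Lemma 1(b) gives $\inf\phi>0$.

The operator $g\mapsto e^{-L}\phi^{-1}\mathcal T(\phi g)$ is then a Markov operator satisfying Doeblin's condition. Consequently $e^L$ is a simple, isolated, dominant eigenvalue, and $\mathcal T^t1\asymp e^{tL}$ uniformly. Analytic perturbation theory shows that $L$ is analytic.

For a real $2\times2$ matrix with positive determinant, the substitution $e\mapsto We/|We|$ gives

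$$
\int_{S^1}|We|^{-v}de=(\det W)^{1-v}\int_{S^1}|We|^{v-2}de .
$$

Taking $v=a-b$ proves the symmetry of $L$. For $v<1$ the left side is comparable to $s_1^{-v}$, which proves (7) when $a-b<1$.

Now fix $a+b$ and vary $v$. The finite-time version of $\Lambda$ is convex in $v$, and nonincreasing because $s_1\ge s_2$. For $v<1$ it converges to $L$, whose derivative in $v$ vanishes at $v=1$ by symmetry. For $v\ge1$, monotonicity bounds its upper limit by the value of $L$ at $v=1$. Extrapolating chords taken just below $v=1$ bounds its lower limit by the same value. This proves (7) and shows that $\Lambda$ is $C^1$.

Since $\Lambda$ is finite and differentiable everywhere, the Gärtner–Ellis theorem [15] gives the large deviation principle and (8). It applies along any sequence of initial states, which gives the uniformity. ∎

In particular, $H$ vanishes only at $\lambda=-\nabla\Lambda(0,0)$, and it is infinite for $\sigma_1<\sigma_2$. The identity $\int\det W_t\,dx=1$ gives $\Lambda(-1,-1)=0$, so $\lambda_1+\lambda_2\le0$ by convexity. From (2) and (8),

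$$
\xi_\infty=\sup\{a\ge0:\Lambda(a,0)\le0\}.
$$

This number is finite because the fluid can sustain a sink. Take $Y=-(\sin2\pi x_1,\sin2\pi x_2)$ and $\ell=\pi/h$ in (6). Linearizing at rest, a suitable multiple $w$ of this Stokes mode satisfies

$$
f_{\epsilon w}=\mathrm{id}+\epsilon Y+o(\epsilon)\quad\text{in }C^1. \tag{9}
$$

Fix a small $\epsilon$ and put $u^*=\epsilon w$. There are a disk $B$ around the origin, a ball $\mathcal U^*\subset\mathcal O$ around $u^*$, and $c_0>0$ such that $f_uB\subset B$ and $\|Df_u\|\le e^{-c_0}$ on $B$ for all $u\in\mathcal U^*$. The velocity stays in $\mathcal U^*$ with probability at least some $\pi_0>0$ per step. Therefore

$$
\Lambda(a,0)\ge\ln\pi_0+ac_0\quad(a\ge0),\qquad \xi_\infty\le|\ln\pi_0|/c_0. \tag{10}
$$

If $\lambda_1>0$, then $\Lambda(a,0)<0$ for small $a>0$, so $\xi_\infty>0$. If $\lambda_1\le0$, convexity gives $\Lambda(a,0)\ge0$ for $a\ge0$. A positive $\xi_\infty$ would then force $L(\cdot,0)$ to vanish on an interval, and hence everywhere. This contradicts (10), since $L(a,0)\ge\Lambda(a,0)$ for $a\ge0$. Thus $\xi_\infty>0$ exactly when $\lambda_1>0$.

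We now pass from the stretching rates to the mass. Put $q=n+1$. Up to constants depending on $n$, the quantity $M_n(r,\rho)$ equals

$$
Z(\rho)=\sum_Q\rho(Q)^q,
$$

where $Q$ runs over a square grid of mesh comparable to $r$. The functional $Z$ is convex and increasing in $\rho$.

**Lemma 3.** *Let $n>0$, $0<\mu<1$ and $\epsilon>0$. For all small $r$ there are integers $\tau,\tau'=O(\ln(1/r))$ with the following property. For every initial velocity in $\mathcal A$ and every initial probability measure $\rho_0$,*

$$
\mathbb E\,M_n(r,\rho_\tau)\ge r^{\zeta_n+\epsilon},\qquad
\mathbb P\big(\sup_x\rho_{\tau'}(B_r(x))\ge\mu\big)\ge r^{\xi_\infty+\epsilon}.
$$

*Proof.* Fix $\sigma$ with $H=H(\sigma)<\infty$ and a small $\epsilon'>0$. For large $T$, the stretching rates over a block of $T$ steps lie within $\epsilon'$ of $\sigma$ with probability at least $e^{-(H+\epsilon')T}$, whatever the initial state. Choose $\delta$ so that the norm and determinant of the derivative of a block map, and of its inverse, vary by at most a factor $e^{\epsilon'T}$ on balls of radius $\delta$.

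Let $t=kT$. With probability at least $e^{-(H+\epsilon')t}$, all $k$ blocks along a given trajectory are of this kind.

Suppose $\sigma_2<0$, and put $r_k=\delta e^{-(|\sigma_2|+2\epsilon')t}$. On this event, the successive preimages of $B_{r_k}(x_t)$ under the block maps stay within $\delta$ of the trajectory. The preimage at time zero therefore has area at least

$$
\pi r_k^2\,e^{-(\sigma_1+\sigma_2+3\epsilon')t}=\pi\delta^2e^{-(\sigma_1-\sigma_2+7\epsilon')t}.
$$

For uniform $\rho_0$ this gives

$$
\mathbb E M_n(r_k,\rho_t)\ge c\,e^{-[H+\epsilon'+n(\sigma_1-\sigma_2+7\epsilon')]t}.
$$

Take the first $k$ with $r_k\le r$, a nearly optimal $\sigma$, and a small $\epsilon'$. This proves the first bound for uniform $\rho_0$.

For general $\rho_0$, first wait $t_0$ steps. The law of $u_{t_0}$ is at most $C\gamma$. By Lemma 1(b), the conditional mean of $\rho_{t_0}$ given $u_{t_0}\in\mathcal O$ dominates a fixed multiple of Lebesgue measure. The Markov property and Jensen's inequality for $Z$ reduce the claim to the uniform case.

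Suppose now $\sigma_1<-2\epsilon'$. On the same event, $B_\delta(x_0)$ is mapped into a ball of radius $\delta e^{-(|\sigma_1|-2\epsilon')t}$. For the second bound it thus suffices to gather a mass $\mu$ into a ball of radius $\delta$, in bounded time and with probability bounded below.

Bring the velocity into $\mathcal O$; the measure at the next step is then known. By averaging over translations, some translate of the two repelling lines $x_i=1/2$ of $Y$ has a neighborhood of half-width $(1-\mu)/4$ with mass at most $1-\mu$. For a small enough amplitude, (9) is a convergent Euler scheme for $Y$. A fixed number of iterates of the translated map therefore sends the complement of that neighborhood into the contracting disk, and then into a ball of radius $\delta/2$.

Any sequence of states close enough to the corresponding translate of the sink state does the same with radius $\delta$. By (5) and compactness of the set of translates, such sequences have probability bounded below. ∎

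The opposite inequality must exclude all other ways of concentrating mass, including the overlap of distant filaments. We follow the mass backward until it splits into many separated parts, at which point the randomness of a single kick can be used. This adapts the broad–narrow decomposition of Bourgain and Guth [16]. The folding of the preimages is controlled by Yomdin's method [17], and the weight $\psi$ below is Falconer's singular value function [8].

**Lemma 4.** *If $0<\xi<\min(\zeta_n,\xi_\infty)$, then $\langle m_r^n\rangle\le Cr^\xi$.*

*Proof.* Here $\lambda_1>0>\lambda_2$. Evaluating (2) at $\lambda$ gives $\zeta_n\le2n$, so $d=\xi/n<2$. Set

$$
\psi=s_1^d,\quad(a,b)=(\xi,0)\quad\text{if }d\le1;\qquad
\psi=s_1s_2^{d-1},\quad(a,b)=(n,\xi-n)\quad\text{if }d>1.
$$

Then $\psi^{-n}=s_1^{-a}s_2^{-b}$. The function $H+a\sigma_1+b\sigma_2$ is positive everywhere. For $d\le1$ this follows from $\xi<\xi_\infty$ and $\lambda_1>0$. For $d>1$ it follows from $\xi<\zeta_n$ and $\lambda_2<0$. By (8), $\Lambda(a,b)<0$.

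Fix an integer $N\ge q$. A block length $T\ge2$ and a small mesh $\delta$ will be chosen later. Let the velocity be stationary, put $t_j=-jT$, and release uniform tracers at time $t_J$. Denote by $\rho_j$ their distribution at time $t_j$, and by $g_j$ the surface map from $t_j$ to $t_{j-1}$.

Let $\mathcal P_0$ be the grid of mesh $r\le\delta$. Let $\mathcal P_j$ consist of the sets $g_j^{-1}P\cap D$, where $P\in\mathcal P_{j-1}$ and $D$ is a square of the $\delta$-grid.

*Step 1: from mass to area.* For $P\in\mathcal P_{j-1}$ put $m_D=\rho_j(g_j^{-1}P\cap D)$. Select the heaviest square $D_1$, discard it and its eight neighbors, and repeat until $N$ squares have been selected. Then

$$
\rho_{j-1}(P)=\sum_Dm_D\le9N\,m_{D_1}+\delta^{-2}m_{D_N}\le9N\,m_{D_1}+\delta^{-2}I_j(P)^{1/N}.
$$

Here $I_j(P)$ is the $\rho_j^{\otimes N}$-measure of the $N$-tuples that have mutual distances at least $\delta$ and are mapped into $P^N$ by $g_j$.

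Let $p_2$ be the two-step transition density. For a compact $\mathcal K\subset\mathcal A$ and $\vartheta>0$, define the event

$$
G_j=\{u_{t_j}\in\mathcal K,\ \ p_2(u_{t_j-1},u_{t_j+1})\ge\vartheta\}.
$$

Given the states before $t_j$, it fails with probability at most $C\gamma(\mathcal A\setminus\mathcal K)+\vartheta$. Put $\Gamma_j=(18N)^q$ on $G_j$, and $\Gamma_j=(18N)^q\delta^{-2q}$ otherwise. Using the trivial bound $\sum m_D\le\delta^{-2}m_{D_1}$ off $G_j$, we get

$$
\rho_{j-1}(P)^q\le\Gamma_j\sum_Dm_D^q+C\,\mathbf 1_{G_j}I_j(P)^{q/N}. \tag{11}
$$

Condition on all states except $u_{t_j}$. This fixes $\rho_j$, $\mathcal P_{j-1}$ and $\Gamma_1,\dots,\Gamma_{j-1}$. When $p_2\ge\vartheta$, the conditional density of $u_{t_j}$ with respect to $\gamma$ is at most $C^2/\vartheta$.

The first map of the block is $f_{u_{t_j}}$, and the others are fixed and have bounded inverse Jacobians. Lemma 1(a) therefore bounds the conditional mean of $\mathbf 1_{G_j}I_j(P)$ by $C|P|^N$. By Jensen's inequality, that of $\mathbf 1_{G_j}I_j(P)^{q/N}$ is at most $C|P|^q$.

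Sum (11) over $P$ and iterate. Since $\rho_J$ is uniform, we obtain

$$
\mathbb E\,Z(\rho_0)\le C\sum_{j=0}^J\mathbb E\Big[\Gamma_1\cdots\Gamma_j\sum_{P\in\mathcal P_j}|P|^q\Big], \tag{12}
$$

with $C$ independent of $r$ and $J$.

*Step 2: from area to stretching.* Fix an integer $\kappa\ge2$. Call a curve $[0,1]\to\mathbb T^2$ a $\delta$-arc if its derivatives of orders $1,\dots,\kappa$ are bounded by $\delta$. By (R), $\|Dg_j^{-1}\|\le e^{c_1T}$ for a fixed $c_1$. Assume $\delta e^{c_1T}\le1$, and put

$$
K_j=\max\big(e^{c_1T},\ \delta\|g_j^{-1}\|_{C^\kappa}\big).
$$

We claim that the part of the $g_j$-preimage of a $\delta$-arc lying in a square $D$ is covered by at most $C_\kappa K_j^{1/\kappa}$ $\delta$-arcs.

Indeed, the $\kappa$-th derivative of the preimage curve is at most $C_\kappa\delta K_j$. Cut $[0,1]$ into $O(K_j^{1/\kappa})$ equal intervals and rescale each to $[0,1]$, so that this derivative is at most $\delta$. Each piece, lifted to the plane, is then within $\delta$ in $C^\kappa$ of its Taylor polynomial of degree $\kappa-1$. It has length at most one, so it meets at most nine lifts of $D$.

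For each lift, the polynomial stays within $2\delta$ of the center on at most $\kappa$ intervals. These intervals contain all parameters at which the piece lies in that lift. Rescale each of them to $[0,1]$. By equivalence of norms on polynomials, all derivatives up to order $\kappa$ are now at most $C_\kappa\delta$. A bounded number of further cuts proves the claim.

Let $\Phi=g_1\circ\cdots\circ g_j$ and $V_j=\prod_{i\le j}C_\kappa K_i^{1/\kappa}\ge1$. Each $P\in\mathcal P_j$ is mapped by $\Phi$ into one square of side $r$. By induction, the preimage in $P$ of a horizontal or vertical segment of that square has length at most $V_j$.

Apply the coarea formula to the two components of $\Phi$. For the singular values of $D\Phi$ this gives $\int_Ps_1\le2rV_j$. We also have $\int_P1\le1$ and $\int_Ps_1s_2\le r^2$. Hölder interpolation between these bounds yields $\int_P\psi\le2V_jr^d$.

Hölder's inequality also gives $|P|^q\le(\int_P\psi)^n\int_P\psi^{-n}$. Summing over $P$,

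$$
\sum_{P\in\mathcal P_j}|P|^q\le(2V_j)^n\,r^\xi\int_{\mathbb T^2}\psi^{-n}dx. \tag{13}
$$

*Step 3: choice of constants.* Choose $v>2$ so large that $v'=v/(v-2)$ satisfies $\Lambda(v'a,v'b)<0$. By Lemma 2 there is $\beta>0$, independent of $T$, such that

$$
\Big(\mathbb E\int\psi^{-nv'}dx\Big)^{1/v'}\le Ce^{-2\beta jT}.
$$

Make the remaining choices in this order:

1. Choose $\kappa$ with $nc_1/\kappa\le\beta/2$.
2. Choose $T$ with $4(18N)^qC_\kappa^n\le e^{\beta T/2}$.
3. Choose $\delta$ so small that the mean of $K_j^{nv/\kappa}$, given the states before $t_j$, is at most $2e^{c_1Tnv/\kappa}$. This is possible because, by (5), $\|g_j^{-1}\|_{C^\kappa}$ has uniformly bounded conditional moments of every order.
4. Choose $\mathcal K$ and $\vartheta$ so that $G_j$ fails with conditional probability at most $\delta^{2qv}$.

Successive conditioning gives $\|\Gamma_1\cdots\Gamma_j\|_{L^v}\,\|V_j^n\|_{L^v}\le e^{\beta jT}$. By (13) and Hölder's inequality, the $j$-th term of (12) is at most $Cr^\xi e^{-\beta jT}$. Hence $\mathbb EZ(\rho_0)\le Cr^\xi$, uniformly in $J$.

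*Step 4: the stationary measure.* By convexity, the bound persists when $\rho_0$ is replaced by its conditional mean given $(u_t)_{t\ge-k}$. As $J\to\infty$, the joint law of these velocities and the tracer converges in total variation to the stationary one. The bound therefore holds for the conditional mean of $\rho_*$. Letting $k\to\infty$ and using martingale convergence proves it for $\rho_*$. ∎

*Proof of Theorem 1.* The assertions about $H$ and $\xi_\infty$ were proved above. Apply Lemma 3 with $\rho_0=\rho_*$ and use stationarity. A ball of radius $r/2$ and mass $\mu$ forces $M_n(r,\rho)\ge\mu^q$. So the upper limit in (1) is at most $\min(\zeta_n,\xi_\infty)$. Lemma 4, or the bound $M_n\le1$ if this minimum is zero, gives the matching lower limit. ∎

*Proof of Theorem 2.* For $\xi\ge0$, equations (2) and (8) show that $\zeta_n\ge\xi$ if and only if $\Lambda(n,\xi-n)\le0$. Thus $\xi_n=\xi_\infty$ exactly when

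$$
F(n):=\Lambda(n,\xi_\infty-n)\le0.
$$

The function $F$ is convex and nonincreasing, and $F(\xi_\infty)=0$. By (7), it is analytic below $n_0=(1+\xi_\infty)/2$ and constant above $n_0$. It is not constant everywhere, because $F(0)\ge-\xi_\infty\lambda_2>0$. Analyticity and convexity then force $F'<0$ on $(-\infty,n_0)$. Hence $F(n)\le0$ if and only if $n\ge\min(\xi_\infty,n_0)$, which is (4).

If $\xi_\infty\le1$, then $n_c=\xi_\infty\le1$, and so $D_2=\xi_\infty$. If $\xi_\infty>1$, then $n_c>1$ and $D_2<\xi_\infty$. By (2), $\xi_n/n$ is nonincreasing, so in this case $D_2\ge\xi_\infty/n_c=2-1/n_c>1$. This proves the alternative.

Near $n_c$, the number $\zeta_n$ solves $\Lambda(n,\zeta_n-n)=0$, and $\zeta_{n_c}=\xi_\infty$. At $n_c$ the minimizer $\sigma^*$ in (8) satisfies

$$
H(\sigma^*)+n_c(\sigma_1^*-\sigma_2^*)+\xi_\infty\sigma_2^*=0.
$$

This forces $\sigma_2^*<0$, since otherwise $\sigma^*=\lambda$, whereas $\lambda_2<0$. By the implicit function theorem, the left slope of the spectrum at $n_c$ is

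$$
\frac{\sigma_1^*-\sigma_2^*}{|\sigma_2^*|}=-\frac{F'(n_c)}{|\sigma_2^*|}. \tag{14}
$$

It is positive exactly when $n_c<n_0$, that is, when $D_2<1$.

It remains to realize every value of $\xi_\infty$. Take $\alpha=1$ and $R=R_0\nu$. Rescale so that the viscosity is one, the kicks have norm less than $R_0$, and the period is $\nu$. As $\nu\to\infty$, the flow left over from earlier kicks vanishes uniformly. The map $f_u$ converges uniformly in $C^1$ to the total displacement produced by the free decay of $u$.

Consider kicks that are small sinusoidal shears, independent of $z$, directed along either horizontal axis with equal probability, and with uniform phase. Each decays as an exact solution and displaces the surface by a shear. The limiting model is thus a version of Pierrehumbert's flow [18]. Its Jacobian matrices are independent and identically distributed, and they generate $SL_2(\mathbb R)$.

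By Furstenberg's theorem [19], $k^{-1}\mathbb E\ln|W_ke|$ has a positive limit, uniformly in $e$. Hence $\sup_{x,e}\mathbb E|W_ke|^{-a_0}<1$ for some $k$ and some small $a_0>0$. For any fixed $a>a_0$,

$$
s_1^{-a}\le|We|^{-a_0}(\det W)^{-(a-a_0)/2},
$$

and the right side is multiplicative along trajectories. Its $k$-step mean, given the past, stays uniformly below one when $\nu$ is large and the law of the kicks is weakly close to the shear law. Laws $\chi\,d\gamma$ of this kind exist because $\gamma$ has full support. For them $\Lambda(a,0)<0$, so $\xi_\infty>a$.

With the same $\nu$, $R$ and $\gamma$, we may instead concentrate $\chi$ near the kick $u^*-Su^*$. Since $S$ is a contraction near rest, such kicks keep the velocity in $\mathcal U^*$. Then $\pi_0$ in (10) is as close to one as we wish, and $\xi_\infty$ is arbitrarily small.

Finally, interpolate linearly between the two densities. The operator $\mathcal T$ varies continuously in norm, so $\Lambda(a,0)$ varies continuously. This function is negative on $(0,\xi_\infty)$ and positive beyond. Therefore $\xi_\infty$ varies continuously and takes all intermediate values. ∎

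For the flows considered here, a value $n_c\simeq0.86$ would thus coincide with the correlation dimension and mark a corner of the spectrum. By (14), the saddle point would not reach the diagonal $\sigma_1=\sigma_2$ at $n_c$. The finite-time Cramér function measured in [4] was reported to give both $\xi_\infty=n_c$ and a saddle point on the diagonal. In the long-time limit of our model, these two properties occur together only when $n_c=1$.

A direct measurement replaces the ensemble average by a finite record. For $\theta\ge0$, let $\overline M_n(r)$ be the average of $M_n(r,\rho_*(t))$ over $t=1,\dots,\lceil r^{-\theta}\rceil$. For $0<\mu<1$, let $t_\mu(r)$ be the first positive integer time at which some ball of radius $r$ holds mass at least $\mu$.

**Theorem 3.** *Assume (R) and $\lambda_1>0$. The following statements hold almost surely as $r\to0$ along powers of two.*

*(a) If $\theta>\xi_n$, then $\ln\overline M_n(r)/\ln r\to\xi_n$.*

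*(b) If $\theta<\xi_\infty$ and $n>n_c$, then*

$$
\liminf\frac{\ln\overline M_n(r)}{\ln r}\ge\xi_\infty+(\xi_\infty-\theta)\,\frac{n-n_c}{1+n_c}.
$$

*(c) $\ln t_\mu(r)/\ln(1/r)\to\xi_\infty$.*

*Proof.* By Theorem 1, Markov's inequality and the Borel–Cantelli lemma, for each $\epsilon>0$ we eventually have

$$
\overline M_n(r)\le r^{\xi_n-\epsilon}. \tag{15}
$$

For the converse, cut the record into $k$ consecutive trials of length $O(\ln(1/r))$, as in Lemma 3. The value $X_i\in[0,1]$ of $M_n$ at the end of trial $i$ has conditional mean at least $\omega=r^{\xi_n+\epsilon}$. Since $e^{-X}\le1-X/2$ on $[0,1]$, successive conditioning gives

$$
\mathbb P\Big(\sum_{i\le k}X_i\le k\omega/4\Big)\le e^{-k\omega/4}.
$$

This is summable over $r$ if $\theta>\xi_n+\epsilon$. Thus eventually $\overline M_n(r)\ge c\,\omega/\ln(1/r)$, which proves (a).

For (b), monotonicity of the $\ell^p$ norms gives

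$$
\sum_{t,Q}\rho_*(t)(Q)^{1+n}\le\Big(\sum_{t,Q}\rho_*(t)(Q)^{1+n_c}\Big)^{\frac{1+n}{1+n_c}}.
$$

By (15), the sum in parentheses is eventually at most $Cr^{\xi_\infty-\theta-\epsilon}$. Divide by the length of the record and let $\epsilon\to0$.

For (c), apply the argument of (a) to the indicator of the event in Lemma 3. It shows that $t_\mu(r)\le r^{-\xi_\infty-\epsilon}$ eventually. Conversely, this event forces $M_{n_c}(2r,\rho_*)\ge\mu^{1+n_c}$, so its stationary probability is at most $r^{\xi_\infty-\epsilon}$ for small $r$. A union bound over $t\le r^{-\xi_\infty+2\epsilon}$ and the Borel–Cantelli lemma complete the proof. ∎

In particular, a single snapshot, which is the case $\theta=0$, almost surely shows no saturation. Short records give exponents above the plateau, as the box counting in [4] did. The theorem does not control prefactors, so it does not predict the size of that effect at a given resolution.

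To conclude, the mass exponents of floaters on the flow (3) are determined at all positive orders by the Cramér function of the stretching rates. In the chaotic case they saturate exactly at the order given by (4). The saturated value also fixes the waiting time for a finite fraction of the mass to collapse, and with it the length of record needed to observe the plateau.

The results are unconditional for weakly kicked Navier–Stokes flow, and for hyperviscous flow with $\alpha>5/4$ at any Reynolds number. For ordinary viscosity at large Reynolds number they rest on the regularity hypothesis (R). We have not treated deterministic forcing, forcing of only finitely many modes, or negative orders $n$.
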